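# Sets of periods for maps of hereditarily decomposable star-like continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the sets of periods of continuous self-maps of hereditarily decomposable $n$-od-like continua. They are the unions of a set of periods of a map of the $n$-od with the sets of periods of finitely many directed graphs on at most $n$ vertices. For $n=2$ this is the theorem of Minc and Transue. For every $n\ge3$ new sets appear, so Baldwin's theorem does not extend unchanged. For triod-like continua there are exactly two new sets, $\mathbb N\setminus\{6\}$ and $\mathbb N\setminus\{4,6\}$.

## Introduction

Let $\operatorname{Per}(f)$ denote the set of least periods of a continuous map $f$. By Sharkovskii's theorem [13], an interval map with period $k$ has all periods in the set $\operatorname{Sh}(k)$ formed by $k$ and the numbers following it in the list $3,5,7,\dots,2\cdot3,2\cdot5,\dots,4,2,1$.

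One way to extend this theorem is to allow branching. Let $S_n$ be the $n$-od, that is, the star with $n\ge2$ edges. For $t\ge2$ put $\mathcal B_t(1)=\{1\}$ and, for $k\ge2$,
$$
\mathcal B_t(k)=\begin{cases}\{1\}\cup t\cdot\operatorname{Sh}(k/t)&\text{if }t\mid k,\\ \{1,k\}\cup\{ik+jt: i\ge0,\ j\ge1\}&\text{otherwise.}\end{cases}
$$
In particular $\mathcal B_2(k)=\operatorname{Sh}(k)$. After the work of Alsedà, Llibre and Misiurewicz on the triod [1], Baldwin [4] proved that the sets of periods of maps of $S_n$ are exactly the nonempty unions of sets $\mathcal B_t(k)$ with $2\le t\le n$.

Another way is to give up local connectedness. A continuum is *$n$-od-like* if it admits maps to $S_n$ with arbitrarily small fibres; for $n=2$ it is called *chainable*. It is *hereditarily decomposable* if each nondegenerate subcontinuum is the union of two proper subcontinua. Sharkovskii's theorem fails for general chainable continua, but Minc and Transue [12] proved it for the hereditarily decomposable ones.

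We solve the problem of combining these two extensions. To our knowledge no case with $n\ge3$ had been settled. For a finite directed graph $\Gamma$, with loops allowed but no multiple arrows, let $\operatorname{Per}(\Gamma)$ be the set of least periods of its periodic infinite paths.

**Theorem A.** *Let $n\ge2$. A subset of $\mathbb N$ is the set of periods of a continuous self-map of some hereditarily decomposable $n$-od-like continuum if and only if it has the form*
$$\mathcal B\cup\operatorname{Per}(\Gamma_1)\cup\dots\cup\operatorname{Per}(\Gamma_s),$$
*where $\mathcal B$ is the set of periods of a map of $S_n$, $s\ge0$, and each $\Gamma_i$ has at most $n$ vertices.*

**Corollary B.** *For every $n\ge3$, some of these sets are not sets of periods of maps of $S_n$. For $n=3$ the only such sets are $\mathbb N\setminus\{6\}$ and $\mathbb N\setminus\{4,6\}$.*

Several ingredients have precedents. We use the loops of coverings of Block, Guckenheimer, Misiurewicz and Young [6], and our cycles of minimal points generalise Baldwin's types. Fixed points are found by collapsing the star onto one edge and locating a coincidence off the collapsed part; compare the positive coverings of Alsedà and Ruette [2]. The exceptional periods $4$ and $6$ also occur for multivalued interval maps [3]. Our examples are sequence spaces of the kind studied by Dunn and Ryden [7] and by Kowalewski and Oprocha [8].

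Section 1 collects the topological tools. Section 2 gives a criterion for all multiples of a number to be periods. In Section 3 we find the periods forced by a periodic orbit, which proves necessity in Theorem A. Section 4 contains the examples and the proof of Corollary B.

## 1. Definitions and basic properties

In Sections 1–3, $X$ is a hereditarily decomposable $n$-od-like continuum, and $f,g$ are continuous self-maps of $X$.

### 1.1. Hulls, layers and directions

In this subsection we introduce substitutes for arcs and for the branches at a point.

Being tree-like, $X$ is hereditarily unicoherent. Hence each nonempty set $A$ lies in a smallest subcontinuum $\langle A\rangle$, its *hull*. We often use the inclusion $\langle a,b\rangle\subset\langle a,x\rangle\cup\langle x,b\rangle$ without comment. A *semicontinuum* is a set containing the hull of any two of its points.

For $a\ne b$, Kuratowski's theorem [9, §48] gives a continuous map $\kappa:\langle a,b\rangle\to[0,1]$ with $\kappa(a)=0$ and $\kappa(b)=1$, whose fibres are continua nowhere dense in $\langle a,b\rangle$. We call $\kappa$ the *coordinate* of $\langle a,b\rangle$, and its fibres *layers*. By irreducibility, a continuum meeting the layers $r<s$ contains the closure of $\kappa^{-1}(r,s)$. We put
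$$[a,b)=(b,a]=\{x\in\langle a,b\rangle: b\notin\langle a,x\rangle\}=\kappa^{-1}[0,1).$$
This is a semicontinuum, dense in $\langle a,b\rangle$. We set $[a,a)=\emptyset$.

Given a base point $e$, put $K(x)=\langle e,x\rangle$. Write $x\preceq x'$ if $x\in K(x')$, and $x\prec x'$ if $x\in[e,x')$. A subscript indicates the base point when necessary. The *class* of $x$ is $\{x':K(x')=K(x)\}$. The *directions* at $e$ are the equivalence classes of the relation $e\notin\langle x,x'\rangle$ on $X\setminus\{e\}$.

If $a\prec b$ and $\kappa$ is the coordinate of $\langle a,b\rangle$, the definitions give the following facts.

- The last layer of $\langle a,b\rangle$ is the class of $b$, and $\langle a,b\rangle$ contains all points of $K(b)$ near this class.
- Every $z\in(a,b]$ satisfies $a\preceq z\preceq b$.
- If $\kappa(z)<\kappa(z')$, then $z\preceq z'$.

Fix maps $\pi_\nu:X\to S_n$ whose fibres have diameters tending uniformly to $0$. After passing to a subsequence, the preimages of the centre are all empty or converge to a point. So we can fix $c\in X$ such that every continuum avoiding $c$ is mapped into one edge, off the centre, for all large $\nu$. A continuum avoiding $c$ is called *lateral*.

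**Lemma 1.**

(a) *Among any $n+1$ points, two are comparable for $\preceq$. Three points suffice if they and $e$ lie in a lateral continuum. Two points are comparable if their hull avoids $c$ and $e$. A finite subset of a lateral continuum lies in the hull of two of its points.*

(b) *If $M$ is a continuum and $E\subset g(M)$ is a lateral continuum, then $g(D)=E$ for some subcontinuum $D\subset M$.*

(c) *A lateral continuum $D$ with $D\subset g(D)$ contains a fixed point of $g$.*

(d) *Let $L$ be a lateral continuum and $a,b\in L$. For $z,z'\in L$ write $z<z'$ if $\langle a,z\rangle\cap\langle z',b\rangle=\emptyset$. If $z_1<g(z_1)$ and $g(z_2)<z_2$, then $\langle z_1,z_2\rangle$ contains a fixed point of $g$.*

(e) *Let $M_0,\dots,M_r$ be continua with $M_{i+1}\subset g(M_i)$, and let $E$ be a Hausdorff limit of pairwise disjoint subcontinua of $M_r$. Then some continuum $D$ satisfies $g^i(D)\subset M_i$ for $0\le i\le r$ and $g^r(D)=E$.*

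*Proof.* If $\pi_\nu(x)$ lies on the arc from $\pi_\nu(a)$ to $\pi_\nu(b)$ for infinitely many $\nu$, then $x\in\langle a,b\rangle$. So (a) follows from the corresponding facts in $S_n$.

For (b) we may assume that $E$ is nondegenerate. For large $\nu$, the set $J=\pi_\nu(E)$ is an arc avoiding the centre. Some component of $M\cap(\pi_\nu g)^{-1}(J)$ maps onto $J$. Otherwise this compact set would split into two disjoint closed sets separating the preimages of the ends of $J$, and the splitting would extend to $M$. Take a Hausdorff limit of these components.

For (c) and (d), let $\varphi_\nu$ be $\pi_\nu$ followed by the distance to the centre on the relevant edge, and by $0$ on the other edges. The function $\varphi_\nu g-\varphi_\nu$ takes a nonnegative and a nonpositive value. In (c) this holds because $g(D)\supset D$. In (d) it holds because $z<z'$ implies, for large $\nu$, that $\varphi_\nu(z')-\varphi_\nu(z)$ has the sign of $\varphi_\nu(b)-\varphi_\nu(a)$. At a zero we have $\pi_\nu(gx)=\pi_\nu(x)$, and a limit of zeros is fixed.

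For (e), pull back the disjoint continua step by step using (b). At each step discard the one containing $c$, if there is one. Then pass to a limit. ∎

The next lemma allows us to work with half-open hulls.

**Lemma 2.** *If $R$ is a semicontinuum, $a\in R$ and $b\in\overline R$, then $[a,b)\subset R$. In particular, $[ga,gb)\subset g([a,b))$ for all $a,b\in X$.*

*Proof.* We may assume $b\notin R$. Take $a_j\in R$ tending to $b$. For any $w\in R$, Lemma 1(a) and Ramsey's theorem give a subsequence along which $\langle w,a_j\rangle$ is monotone. It cannot be decreasing, since $b\notin R$. So assume that $\langle a,a_j\rangle$ increases.

Suppose that some $w=a_i$ lies outside $\langle a,b\rangle$. Pass to a subsequence along which $\langle w,a_j\rangle$ increases, and write the closure of the union of these hulls as a union of two proper subcontinua. One of them, say $C$, contains infinitely many $a_j$, and hence $b$. For large such $j$ we have $w\in\langle a,a_j\rangle\subset\langle a,b\rangle\cup C$, so $w\in C$. Then $C$ contains every $\langle w,a_j\rangle$ and is not proper.

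Thus all $a_j$ lie in $\langle a,b\rangle$. Their coordinates tend to $1$, so the hulls $\langle a,a_j\rangle\subset R$ exhaust $[a,b)$. ∎

The *root* of a direction $\gamma$ is $\Lambda(\gamma)=\overline\gamma\setminus\gamma$. A step from $x\in\gamma$ to a point $x'\notin\gamma$ is an *upward jump* if $x\preceq x'$.

**Lemma 3.**

(a) *For each $x\in\gamma$, the root $\Lambda(\gamma)$ is the first layer of $K(x)$.*

(b) *Let $x\in\gamma$ and $x'\notin\gamma$. If this step is an upward jump, then $x\prec x'$ and the root of the direction of $x'$ strictly contains $\Lambda(\gamma)$. Otherwise $e\in(x,x']$.*

(c) *If $v_i$, $i\in\mathbb Z/l\mathbb Z$, are $l\ge2$ distinct points, their hull is $\bigcup_i(v_i,v_{i+1}]$.*

*Proof.* By definition $K(x)\cap\gamma=(e,x]$. If $z\in\Lambda(\gamma)$, then $e\in\langle x,z\rangle$, while $[x,z)\subset\gamma$ by Lemma 2. So $e\notin[x,z)$, which means $z\in K(x)$. This proves (a), and (b) follows.

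For (c), take as base point any point of the hull other than the $v_i$. The cyclic sequence changes direction, and by (b) these changes cannot all be upward jumps. ∎

### 1.2. Systems and coverings

To argue by induction on the period, we must be able to confine orbits to prescribed sets.

**Definition.** The *global system* of $f$ is the triple $(H,U,f)$ with $H=U=X$. A *lateral system* $(H,U,f)$ consists of a lateral continuum $H$ and a compact set $U\subset H\cap f^{-1}(H)$ such that, for all $a,b\in U$:

- every subcontinuum of $\langle fa,fb\rangle$ is the image of a continuum in $U\cap\langle a,b\rangle$;
- $[fa,fb)\subset f(U\cap[a,b))$.

For example, $U=H\cap f^{-1}(H)$ has these properties by Lemmas 1(b) and 2.

A point or set is *admissible* for $f^m$ if its images under $f^i$, $0\le i<m$, lie in $U$. The iterate will be clear from the context. The *periods of the system* are the least periods of the periodic orbits contained in $U$. In a system, directions are always intersected with $H$.

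Let $g=f^m$ and let $a,b$ be admissible. In either kind of system,
$$\langle a,b\rangle\text{ covers }\langle ga,gb\rangle\qquad\text{and}\qquad[a,b)\text{ covers }[ga,gb).$$
Here "$M$ *covers* $M'$" means that each point or lateral continuum in $M'$ can be *pulled back*: it is the image of an admissible point or continuum in $M$. For the half-open statement, note that a continuum in $[ga,gb)$ lies in $\langle ga,gz\rangle$ for some admissible $z\in[a,b)$. By Lemma 1(c), a closed loop of coverings between lateral continua is followed by an admissible periodic point.

## 2. Falling points

This section gives the criterion that produces periodic points of prescribed least period. We fix a system $(H,U,f)$.

**Definition.** A point $e$ with admissible orbit is a *barrier* for a direction $\gamma$ at $e$ if $c\notin\gamma$ and $K(f^ie)\cap\gamma=\emptyset$ for all $i\ge0$. In this situation, $w\in\gamma$ is *$d$-falling* if its $f^d$-orbit is admissible and stays in $\gamma$ until it lands on $e$. The number $d$ is *good* if some $d$-falling point $w$ has an admissible $f^d$-preimage $u\prec w$.

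An admissible fixed point is a barrier for each of its directions not containing $c$.

**Theorem 1.** *Every multiple of a good number is a period of the system.*

We fix $e$ and $\gamma$ and put $\Lambda=\Lambda(\gamma)$. Every point of $\overline\gamma$ is comparable with every point of $\gamma$. The *exit time* of an orbit is the first time, possibly infinite, at which it lies outside $\gamma$. The proof needs the following lemma.

**Lemma 4.** *Let $h=f^d$, and assume that all orbit segments mentioned are admissible.*

(a) *If $h(x)\in\gamma$, then $K(x)$ covers $K(hx)$ and $[e,x)$ covers $[e,hx)$.*

(b) *If the $h$-orbits of $x,z\in\gamma$ have different exit times, then $\langle x,z\rangle$ contains a $d$-falling point.*

(c) *Let $w$ be $d$-falling and $u,hu,\dots,h^au\in\overline\gamma$. If $u\preceq w\preceq h^au$ and $u\prec h^au$, then $w$ has an admissible $h$-preimage $\prec w$. So $d$ is good.*

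(d) *Let $u\prec v=h(u)\in\gamma$. If $(u,v]$ contains a $d$-falling point, then $d$ is good. This holds if the $h$-orbit of $v$ leaves $\gamma$ and its first exit is not an upward jump.*

*Proof.* Statement (a) holds because $K(he)$ misses $\gamma$. For (b), at the smaller exit time the hull of the two iterates contains $e$. Pull $e$ back through the earlier hulls, which lie in $\gamma$.

For (c), if $u\prec w$, take the first $l$ with $w\preceq h^lu$. Otherwise take the first $l$ with $w\prec h^lu$. In both cases apply (a) to $h^{l-1}u$.

The first part of (d) follows from (c). For the second, use Lemma 3(b) and pull $e$ back through the sets $(h^iu,h^iv]$. ∎

*Proof of Theorem 1.* Let $M$ be a multiple of a good number, and let $d$ be its least good divisor. Put $g=f^d$ and $j=M/d$. No proper divisor of $d$ is good.

Among the $d$-falling points $x_1$ having an admissible preimage $\prec x_1$, choose one for which the number $N$ of $g$-steps needed to reach $e$ is minimal. Put $x_2=g(x_1)$ and $x_3=g(x_2)$, and let $T$ be the class of $x_1$. If $N\ge2$, minimality and Lemma 4(c) show that
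$$\text{no admissible }z\text{ satisfies }z\preceq x_2\preceq g(z)\text{ and }z\prec g(z)\in\gamma.\tag{2.1}$$
It follows in this case that $x_3\preceq x_2\prec x_0$ for every admissible $x_0\prec x_1$ with $g(x_0)\in T$. If $N=1$, then $x_2=e$. In both cases $\langle x_2,x_3\rangle$ misses $\gamma\setminus K(x_2)$.

Let $J=\langle x_2,x_1\rangle$, with coordinate $\kappa$, and put $r=\max\kappa(J\cap K(x_2))$. Then $\kappa^{-1}(0,1]\subset\gamma$. Let $V$ be the compact set of admissible points of $J$ that $g$ maps into $T$. We have $V\setminus T\neq\emptyset$. For $x\in V$:

- $\langle x,x_1\rangle$ covers $J$, $[x,x_1)$ covers $\kappa^{-1}(0,1]$, and $(x,x_1]$ covers $\kappa^{-1}[0,1)$;
- $\langle x_2,x\rangle$ covers $J\setminus K(x_2)$, and covers all of $J$ if $N=1$;
- $[x_2,x)$ covers $\kappa^{-1}(r,1)$.

Put $s=\min\kappa(V)<1$. By the second item we can choose $x_0\in V$ with $\kappa(x_0)=s$ and $g(x_0)=x_1$.

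For $j\ge2$ we will construct an admissible $g$-orbit $Q$ of period $j$. If its $f$-period is not $M$, it is $jd'$ for a proper divisor $d'$ of $d$, and $Q$ is also an orbit of $h=f^{d'}$. We will rule this out by showing that $d'$ would be good.

**Case 1.** *$j\ge2$ and $x_0$ lies in the closure of $\kappa^{-1}(s,1]$.*

Here $(x_0,x_1]\subset\kappa^{-1}(s,1]$. So there is an admissible $b$ such that $b$ and $g(b)$ lie in $\kappa^{-1}(s,1]$. The continuum $B=\langle b,x_1\rangle$ covers $\kappa^{-1}[0,\kappa(gb))$, which contains $A=\langle x_2,x_0\rangle$.

Starting from $E_j=B$, pull back successively to $E_{j-1},\dots,E_1\subset A$ and then to $E_0\subset B$. If $N\ge2$ this is possible, because $A\subset\gamma$ and (2.1) keeps each $E_i$ disjoint from $K(x_2)$.

If $N=1$, the only obstruction is that some $E_i$, $0<i<j$, contains $c$. Then the system is global, and $E_i\subset\Lambda$ because $E_i$ avoids $e$. Now $\Lambda$ is a limit of disjoint continua $\kappa^{-1}[\delta',\delta]$. By Lemma 1(e) there is $D\subset B$ with $g^l(D)\subset A$ for $0<l<i$ and $g^i(D)=\Lambda$. We then obtain $E_0$ by pulling back $E_{i+1}$ under $g^{i+1}|_D$.

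In either situation we get an orbit $Q$ with one point $x\in B$ and its other $j-1$ points in $\kappa^{-1}[0,s]$. Suppose that it is an $h$-orbit.

If $Q$ meets $\Lambda$, it enters $\gamma$ from $\Lambda$ and later returns to $\Lambda$. So $d'$ is good by Lemma 4(d).

Otherwise $Q\subset\gamma$, and the obstruction did not occur. The continua $h^i(E_{j-1})$, $0\le i\le d/d'$, meet $Q$ and avoid $e$, so they lie in $\gamma$. Take $u\in E_{j-1}$ with $g(u)=x_1$. By Lemma 4(b) there is a $d'$-falling point $w\in\langle x,x_1\rangle\subset B$. Then $d'$ is good by Lemma 4(c).

**Case 2.** *$j\ge2$ and Case 1 does not hold.*

Then $s>0$ and $x_0$ lies in the closure of $\kappa^{-1}[0,s)$. Hence $[x_2,x_0)=\kappa^{-1}[0,s)$ and $r<s$. Choose admissible $a_l\in[x_2,x_0)$ with $g(a_l)\in J$ and $\kappa(ga_l)\to1$. Their limit points lie in $V$, so $\kappa(a_l)\to s$.

For large $l$, the set $(x_2,a_l]$ covers $(x_3,ga_l]\supset\kappa^{-1}(r,s)$. So there is an admissible $a$ such that $a$ and $g(a)$ lie in $\kappa^{-1}(0,s)$. Next choose an admissible $b\in[x_0,x_1)$ with $g(b)\in\kappa^{-1}(0,\kappa(a))$. Finally choose $l$ with $\kappa(a_l)\ge\kappa(a)$ and $\kappa(ga_l)>\kappa(b)$.

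The continua $A=\langle a,a_l\rangle$ and $B=\langle x_0,b\rangle$ are disjoint and lie in $\gamma$. Moreover $A$ covers $B$, and $B$ covers both. This gives an orbit $Q$ with one point $u\in A$ and $j-1$ points in $B$.

Suppose that $Q$ is an $h$-orbit, and take $q\in Q\cap B$. By Lemma 4(b), $\langle x_0,q\rangle$ contains a $d'$-falling point $w$. Since $\kappa(q)\ge s$, we have $x_0\preceq q$. Hence $u\preceq w\preceq q$ and $u\prec q$, and $d'$ is good by Lemma 4(c).

**Case 3.** *$j=1$.*

Suppose that every admissible fixed point of $g$ has as $f$-period a proper divisor of $d$. Let $D\subset\gamma$ be an admissible continuum with $g(D)\subset\gamma$, containing such a point $x$ of period $d'$, and put $h=f^{d'}$. As in Case 1,
$$h^i(D)\subset\gamma\ \ (0\le i\le d/d'),\qquad\langle x,x_1\rangle\text{ contains a }d'\text{-falling point}.\tag{2.2}$$

*Step 1: $V\setminus T$ is compact.* If $u\in V$ and $0<\kappa(u)<1$, some admissible continuum $D\subset[u,x_1)$ maps onto $\langle u,x_1\rangle$. It contains a fixed point of $g$ and a preimage of $x_1$. If $\kappa(V\setminus T)$ accumulated at $1$, we would get infinitely many such continua with disjoint ranges of $\kappa$. Two of them would have fixed points of the same period $d'$. Apply Lemma 4(c) to the preimage of $x_1$ in the lower one and to the falling point that (2.2) gives for the upper one. This makes $d'$ good, a contradiction.

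We may therefore choose $x_0\in V\setminus T$ anew, so that $B=\langle x_0,x_1\rangle$ is minimal for inclusion. Let $\lambda$ be the coordinate of $B$ and put $O=\lambda^{-1}(0,1)$. Then $O\cap V=\emptyset$.

*Step 2: there is an admissible $b\in(x_0,x_1]$ such that $(x_0,b]$ misses $V$, and $g(b)$ is $x_2$ or lies on the orbit of $e$.* If $T\cap V=\emptyset$, take $b=x_1$.

Otherwise $T$ covers itself, so it contains an admissible fixed point of $g$, of some period $d'$. Put $h=f^{d'}$. By (2.2), $T$ contains a $d'$-falling point $w$. By Lemma 4(c), $h$ maps no admissible point $\prec x_1$ into $T$. Hence, by Lemma 4(a) and compactness, any sequence of points $\prec x_1$ approaching $T$ has admissible $h$-preimages $\prec x_1$ approaching $T$. Repeating this $d/d'$ times, we find an admissible $z$ with $z,hz,\dots,gz\in O$.

Since $[z,x_0)$ covers $[gz,gx_0)$, there are admissible $u_l\in[z,x_0)\subset O$ converging to a point $u\in V\setminus T$. If all the $u_l$ stayed in $\gamma$ for $d/d'$ steps of $h$, Lemma 4(c) applied to $u$ and $w$ would make $d'$ good. So some $u_l$ leaves $\gamma$ within these steps. Then $\langle u_l,z\rangle\subset O$ contains an admissible point $b$ that reaches $e$ within them, as required.

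*Step 3.* The set $(x_0,b]$ covers $B\setminus T$. Choose admissible $u_l\in(x_0,b]$ with $g(u_l)\in O$ and $\lambda(gu_l)\to1$. Then $\langle u_l,b\rangle$ covers $\lambda^{-1}[0,\lambda(gu_l))$. So there are admissible continua $D_l\subset\langle u_l,b\rangle$ with
$$g(D_l)=\lambda^{-1}[\delta_l,\theta_l],\qquad0<\delta_l<\lambda(u_l),\qquad\theta_l\to1.$$
Take $u_l'\in D_l$ with $\lambda(gu'_l)=\theta_l$. The limit points of $u_l'$ lie in $V\cap\langle x_0,b\rangle$, so $\lambda(u'_l)\to0$. Thus, for large $l$, the map $g$ increases $\lambda$ at $u_l'$. It decreases $\lambda$ at any point of $D_l$ mapped to the layer $\delta_l$. By Lemma 1(d), applied in $\lambda^{-1}[\delta_l,1]$, the continuum $D_l$ contains a fixed point of $g$.

Along a subsequence, these fixed points have the same period $d'$ and $u_l'\to u\in V$. By (2.2), the $f^{d'}$-orbit of $u$ stays in $\overline\gamma$ up to $g(u)$, and there is a $d'$-falling point $w\in B$ with $\lambda(w)>0=\lambda(u)$. By Lemma 4(c), $d'$ is good. This contradiction ends the proof. ∎

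## 3. The periods forced by a periodic orbit

In this section $P$ is an admissible periodic orbit of period $k\ge2$. Mańka [11] proved that every hereditarily decomposable, hereditarily unicoherent continuum has the fixed point property, so $1\in\operatorname{Per}(f)$.

We say that $P$ is *accounted for* if $\mathcal B_t(k)\subset\operatorname{Per}(f)$ for some $2\le t\le n$, or if $k\in\operatorname{Per}(\Gamma)\subset\operatorname{Per}(f)$ for some $\Gamma$ with at most $n$ vertices. There are finitely many such graphs. So necessity in Theorem A follows from Baldwin's theorem and the next result.

**Theorem 2.** *Every periodic orbit of period at least two is accounted for.*

We first prove its counterpart for lateral systems.

**Theorem 3.** *If $k$ is a period of a lateral system, so is every element of $\operatorname{Sh}(k)$.*

### 3.1. Strict returns

Here we apply Theorem 1 to $P$. Let $e\in\langle P\rangle\setminus P$ be a base point. In a lateral system we require $e$ to be admissible and fixed. Let $\alpha$ be the direction containing $c$, or the empty set if there is none.

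A point $v\in P$ is *free* if $v\notin\overline\alpha$ and $e$ is a barrier for its direction. If $v$ is free and $v\preceq v'\in P$, then $v'$ is free, by Lemma 3(a). We call $t$ a *strict return* at $v$ if $v$ has an admissible $f^t$-preimage $u\prec v$.

**Proposition 1.** *Let $t$ be a strict return at $v\in P$. Assume one of the following:*

- *$v$ is free;*
- *$e$ is a barrier for the direction of $v$, $v\not\prec f^t(v)$, and $P$ has a free point.*

*Then the periods of the system include either all $ik+jt$ with $i\ge0$ and $j\ge1$, or $r\cdot\operatorname{Sh}(k/r)$ for some common divisor $r\ge2$ of $k$ and $t$. In particular, $P$ is accounted for if $t\le n$.*

We need two lemmas. Let $Z$ be the set of points whose orbit is admissible and reaches $e$.

**Lemma 5.** *Let $h=f^m$ and $u\prec v=h(u)\in P$, with $u$ admissible, and suppose that $(u,v]$ meets $Z$. Assume that $v$ is free, or that $e$ is a barrier for its direction and $v\not\prec h(v)$. Then all multiples of $m$ are periods.*

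*Proof.* By Theorem 1 it suffices to show that $m$ is good for some direction. If the $h$-orbit of $v$ stays in one direction, this follows from Lemma 4(b,d). So assume that it meets several directions.

In a lateral system, if the first exit of $v$ is an upward jump, replace $(u,v)$ by this jump. The roots increase strictly, so after finitely many replacements Lemma 4(d) applies.

In the global system, replace $(u,v)$ by $(v,hv)$ as long as $v\prec h(v)$. Let $\gamma$ be the direction of the final $v$. If $h(v)\notin\gamma$, Lemma 4(d) applies. If $h(v)$ is in the class of $v$, then $v$ and $h(v)$ are points of $(u,v]$ with different exit times. Otherwise $h(v)\prec v$, and some point $z$ lies in both $(u,v]$ and $[hv,v)$. Pull it back to $z'\in(u,v]$. Two of $v,z,z'$ have different exit times. In the last two situations we conclude by Lemma 4(b,d). ∎

A point $p\in P$ is *minimal* if no $p'\in P$ satisfies $p'\prec p$.

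**Lemma 6.** *Either all points of $P$ are minimal, or there are pairwise incomparable points $p_0,\dots,p_{t-1}\in P$ with $p_{i+1}\preceq f(p_i)$ for $i<t-1$ and $p_0\prec f(p_{t-1})$.*

*Proof.* Draw an arrow between two classes of minimal points if they contain points $p,p'\in P$, respectively, with $p'\preceq f(p)$. Take a strongly connected component with no outgoing arrow. If its points of $P$ all have minimal images, they form an invariant set and hence exhaust $P$. Otherwise one of its arrows has $p'\prec f(p)$, and we take a simple cycle through that arrow. ∎

We now prove Proposition 1 and Theorem 3 together, by induction on $k$. Theorem 3 is trivial for $k=1$, and we assume it for periods smaller than $k$.

*Proof of Proposition 1.* Declare $p,p'\in P$ equivalent if $\langle p,p'\rangle$ misses $Z$. Pulling back shows that $f$ preserves this relation. So $P$ splits into $r$ cyclically permuted blocks, with pairwise disjoint hulls $H_i$, $i\in\mathbb Z/r\mathbb Z$. We have $r\ge2$ because $e\in\langle P\rangle$.

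We claim that all elements of $r\cdot\operatorname{Sh}(k/r)$ are periods. In a lateral system, let $U'$ consist of the points admissible for $f^r$ with $f^i(x)\in H_i$ for $0\le i\le r$. In the global system, number the blocks so that $H_0$ is lateral, and let $U'=H_0\cap f^{-r}(H_0)$. Here $f^i(H_0)$ is a continuum missing $Z$ and containing the $i$-th block, so it misses $H_0$ unless $r\mid i$. In both cases $(H_0,U',f^r)$ is a lateral system whose periodic points have $f$-period divisible by $r$. The claim follows by induction, and we are done if $r\mid t$.

Otherwise the $f^t$-orbit of $v$ meets several blocks, so its hull meets $Z$. Let $u\prec v$ be an admissible $f^t$-preimage of $v$. By Lemma 3(c) and pulling back, $(u,v]$ meets $Z$. Lemma 5 gives the periods $jt$.

Now let $i,j\ge1$. Take a free point $q\in P$ and write $v=f^s(q)$ with $0\le s<k$. By Lemma 4(a), $u$ has an admissible $f^{(j-1)t}$-preimage $u_1$ with $u_1=u$ or $u_1\prec u$. Hence $(u_1,v]\supset(u,v]$. Since $K(f^se)$ misses the direction of $v$, the point $u_1$ has an admissible $f^s$-preimage $u_0\prec q$. Then $(u_0,q]$ covers $(u_1,v]$, so it meets $Z$. As $f^{ik+jt}(u_0)=q$, Lemma 5 gives the period $ik+jt$. ∎

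*Proof of Theorem 3.* By Lemma 1(a), $\langle P\rangle$ covers itself. So it contains an admissible fixed point $e$, which we take as base point. If Lemma 6 gives a cycle, then $t\le2$ and $t$ is a strict return at $p_0$. Proposition 1 then gives $\operatorname{Sh}(k)$.

Otherwise $P$ lies in exactly two classes, contained in different directions. If $f$ exchanges the two parts of $P$, the preceding argument with $U'$ gives $2\cdot\operatorname{Sh}(k/2)$.

If not, one class contains $p,p'\in P$ such that $f(p)$ is in that class and $f(p')$ is in the other. Choose $p''\in P$ in the second class with image in the first. Then $A=\langle p,p'\rangle$ and $B=K(p'')$ are disjoint, $A$ covers both, and $B$ covers $A$. So all periods occur. ∎

### 3.2. Orbits made of minimal points

From now on the system is global. This subsection shows where the directed graphs come from.

**Proposition 2.** *Let $e\in\langle P\rangle\setminus P$ be any base point. Either $P$ is accounted for, or there are pairwise incomparable points $p_i\in P$, $i\in\mathbb Z/t\mathbb Z$, with $t\le n$, such that:*

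(i) *$p_{i+1}\preceq f(p_i)$ for all $i$;*

(ii) *there are points $z\prec p_{t-1}$, arbitrarily close to the class of $p_{t-1}$, with $p_0\preceq f(z)$;*

(iii) *$p_0\prec f(p_0)$ if $t=1$.*

*Proof.* First we observe that (ii) holds if $p_0\prec f(x)$ for some $x$ in the class of $p_{t-1}$. Let $R$ be the part of $K(p_{t-1})$ with coordinate in $(1-\eta,1)$, and take $z\in R$. The semicontinuum $f(R)\cup K(fz)$ contains $e$ and has $f(x)$ in its closure. By Lemma 2 it contains $p_0$, which proves the observation.

By Lemma 6 we may now assume that all points of $P$ are minimal. Let $T_1,\dots,T_r$ be their classes, so $2\le r\le n$. Let $\Gamma$ have an arrow $i\to j$ whenever $f(P\cap T_i)$ meets $T_j$. This graph is strongly connected. If an arrow leaving a vertex of out-degree one has property (ii), a simple cycle through it has length at least two, and we are done. Assume that no such arrow exists.

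Let $N_i(\eta)$ be the part of $K(p)$, for $p\in T_i$, with coordinate at least $1-\eta$. A continuum meeting $T_j$ contains some $N_j(\eta')$ as soon as it contains a point $x$ with $K(x)\cap T_j=\emptyset$. For every arrow $i\to j$ and every $\eta>0$, the continuum $f(N_i(\eta))$ contains such a point. If $i$ has out-degree one, this is our assumption. Otherwise we can take a point of another class.

Consider a primitive closed path $i_0,\dots,i_m=i_0$ with $m\ge2$, that is, one which is not a repetition of a shorter path. We may assume that $T_{i_0}$ is lateral. Choose arbitrarily small $\eta_l$ with $f(N_{i_l}(\eta_l))\supset N_{i_{l+1}}(\eta_{l+1})$. Apply Lemma 1(e) with $E=T_{i_0}$, and let the $\eta_l$ tend to zero. We get a continuum $D$ with $f^l(D)\subset T_{i_l}$ and $f^m(D)=T_{i_0}$. It contains a point of period $m$. Thus $\operatorname{Per}(\Gamma)\subset\operatorname{Per}(f)$.

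Suppose that $\Gamma$ is not a single cycle. The path followed by $P$ is $\omega^a$, where $\omega$ is primitive and repeats a vertex. After a cyclic shift, $\omega=\omega_1\omega_2$ with noncommuting closed paths $\omega_1,\omega_2$. The theorem of Lyndon and Schützenberger [10] says that words satisfying $x^ay^b=z^l$ with $a,b,l\ge2$ commute. Hence $\omega_1^a\omega_2^a$ is primitive, and $k\in\operatorname{Per}(\Gamma)$.

Finally suppose that $\Gamma$ is a cycle. Number its vertices modulo $r$ so that $T_0$ is lateral, and put $U=\{x:f^i(x)\in T_i\text{ for }0\le i\le r\}$. We claim that $(T_0,U,f^r)$ is a lateral system. Pulling back can be done one step at a time, except for continua in a class $T_j$ containing $c$.

For such a class, take $a,b\in T_{j-1}$ with images in $T_j$. There is a continuum $D\subset\langle a,b\rangle$ with $\langle fa,fb\rangle\subset f(D)\subset T_j$. Indeed, if $f(\langle a,b\rangle)$ contains a point $x\notin T_j$, the first observation and our assumption give $K(x)\cap T_j=\emptyset$. Then the image contains some $N_j(\eta)$, and Lemma 1(e) gives $f(D)=T_j$. So we can cross $T_j$ by pulling back under $f^2|_D$. This proves the claim, and Theorem 3 gives $\mathcal B_r(k)\subset\operatorname{Per}(f)$. ∎

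If $e$ is fixed, pulling back around the cycle of Proposition 2 shows that $t$ is a strict return at every $p_i$.

### 3.3. The choice of the base point

If $c\notin\langle P\rangle$, Theorem 2 follows from Theorem 3 with $H=\langle P\rangle$. If $c\in\langle P\rangle$ and $f(c)=c$, it follows from Propositions 2 and 1 with $e=c$. So in this subsection $c\in\langle P\rangle$ and $f(c)\ne c$.

Until stated otherwise, the base point is $c$. Let $\beta$ be the direction containing $f(c)$. Then
$$f(x)\notin\overline\beta\ \Longrightarrow\ K(x)\text{ covers }K(fx)\text{ and }[c,x)\text{ covers }[c,fx).\tag{3.1}$$
For another base point $e\ne c$, the direction at $e$ containing $c$ is $\alpha=\{x:e\not\preceq_c x\}$. Its root is the class of $e$ with respect to $c$. So $x\notin\overline\alpha$ exactly when $e\prec_c x$.

**Lemma 7.** *If $w\in\Lambda(\beta)$ and $f(w)\notin\beta$, there is a fixed point $y\preceq w$. If $f(w)\notin\overline\beta$, we can take $y\prec w$.*

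*Proof.* Pull $c$ back to a point $w'\preceq w$, with $w'\prec w$ in the second case. The set $(c,w']$ covers $[c,fc)\supset\Lambda(\beta)$. So it contains a lateral continuum whose image contains $\Lambda(\beta)$. Apply Lemma 1(c). ∎

**Proposition 3.** *Let $p_0,\dots,p_{t-1}\in P\setminus\overline\beta$ be pairwise incomparable. Suppose that $p_{i+1}\preceq f(p_i)$ for $i<t-1$, and that $p_0\preceq f(z)$ for some $z\prec p_{t-1}$. Then $P$ is accounted for.*

*Proof.* Indices are taken modulo $t$. The $p_i$ lie in distinct directions $\gamma_i$, with roots $\Lambda_i$. If $\Lambda_j$ is maximal for inclusion among these roots, then $\gamma_j$ misses $K(p_i)$ for all $i\neq j$. By Proposition 1 it suffices to find $i$ and $e\prec p_i$ such that, with base point $e$, the point $p_i$ is free and has strict return $t$.

Using (3.1), construct a backward orbit $w_0=p_0,w_1,\dots$ with $w_1\preceq z$, with $w_l\prec p_{-l}$ for $1\le l\le t$, and with $w_l\prec w_{l-t}$ for $l>t$. We call $-l$ the *phase* of $w_l$. Stop at the first $l$, if there is one, with $w_l\notin\gamma_{-l}\setminus\overline\beta$.

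**Case 1.** *We stop with $w_l\in\Lambda_{-l}$.* Choose a maximal root $\Lambda_j\supset\Lambda_{-l}$. In the sequence
$$K(w_l),\dots,K(w_0)=K(p_0),K(p_1),\dots$$
each term covers the next. The first later term of phase $j$ contains $\Lambda_j\supset K(w_l)$. By compactness, some $e\in K(w_l)$ has its whole orbit in the continuum $\Lambda_j\cup\bigcup_{i\neq j}K(p_i)$, which misses $\gamma_j$. Since $e\in\Lambda_j$, the set $\gamma_j$ is also a direction at $e$, and $[e,p_j)=[c,p_j)$. So $p_j$ is free, and $t$ is a strict return at $p_j$ by (3.1).

**Case 2.** *We stop with $w_l\in\gamma_{-l}\cap\Lambda(\beta)$.* Put $i=-l$. Lemma 7 gives a fixed point $e\prec w_l$, for which $p_i$ is free.

**Case 3.** *We never stop.* Choose $i$ with $\Lambda_i$ maximal. Let $e$ be a limit point of the terms $w_l$ of phase $i$, and let $C$ be the intersection of their hulls $K(w_l)$. None of these terms lies in $C$. So, for each $x\in C$, they all lie in $\langle x,p_i\rangle$, and so does $e$. Thus the direction at $e$ containing $p_i$ misses $C$, and therefore lies in $\gamma_i$. The orbit of $e$ lies in $C\cup\bigcup_{j\ne i}[c,p_j)$. Hence $p_i$ is free.

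It remains to check the strict return in Cases 2 and 3. Let $w_l$, $1\le l\le t$, be the term of phase $i$. Then $e\prec w_l\prec p_i$, so $D=\langle e,w_l\rangle\subset[e,p_i)$. Also $p_0\in f^l(D)$. No $p_j$ lies in any $K(f^me)$. So, for $j<t-1$, the relation $p_j\in f^m(D)$ implies
$$p_{j+1}\in\langle f^{m+1}e,fp_j\rangle\subset f^{m+1}(D).$$
Thus $p_i\in f^t(D)$. ∎

*Proof of Theorem 2.* We distinguish three cases.

**Case 1.** *$P$ meets $\Lambda(\beta)$ and $f(\Lambda(\beta))\not\subset\beta$.*

If $P\subset\Lambda(\beta)$, take $p,p'\in P$ in different directions. Both $(c,p]$ and $(c,p']$ contain a continuum whose image contains $\Lambda(\beta)$. These two continua are disjoint and lateral, so $\operatorname{Per}(f)=\mathbb N$.

If some $p\in P\cap\Lambda(\beta)$ has $f(p)\in\beta$, take a fixed point $y\in\Lambda(\beta)$ from Lemma 7. With base point $y$, the point $f(p)$ is free and has strict return $1$.

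Otherwise some $p\in P\cap\Lambda(\beta)$ has $f(p)\notin\overline\beta$. Take a fixed point $y\prec p$, and note that $f(\langle y,c\rangle)\supset\Lambda(\beta)\ni p$. With base point $y$ we obtain a strict return at a free point:

- if $c\in\langle y,p\rangle$, the return $1$ at $p$;
- if $c\in\langle y,fp\rangle$, the return $2$ at $p$;
- otherwise $y,p,f(p)$ lie in one direction at $c$, so $y\prec_c p\prec_c f(p)$, and we get the return $1$ at $f(p)$.

Whenever we have found a strict return, Proposition 1 applies.

**Case 2.** *$P$ misses $\overline\beta$.* Apply Proposition 2 with $e=c$, and then Proposition 3.

**Case 3.** *Neither of the previous cases holds.* Then $P$ meets $\beta$. Let $q$ be $\preceq$-minimal among the points of $P\cap\beta$ with image outside $\beta$. We claim that there is a fixed point $y$ such that
$$y\prec q\qquad\text{and}\qquad f(P\cap\langle c,y\rangle)\subset\beta.\tag{3.2}$$

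If $f(\Lambda(\beta))\not\subset\beta$, take $y\in\Lambda(\beta)$ from Lemma 7. In this situation $P$ misses $\Lambda(\beta)\supset\langle c,y\rangle$.

Otherwise let $\kappa$ be the coordinate of $K(q)$. For small $\delta>0$, the continua $f(\kappa^{-1}[0,\delta])$ and $\kappa^{-1}[\delta,1]$ lie in a continuum $C\subset\beta$. Take $z_1\in(c,fc]\cap\kappa^{-1}(0,\delta)$ outside $C$. Since $[c,q)$ covers $[fc,fq)\supset(c,fc]$, there is $z_2\prec q$ with $f(z_2)=z_1$. Necessarily $\kappa(z_2)>\delta$, so both $z_2$ and $f(z_1)$ lie in $C$. Lemma 1(d), with $a=z_1$ and $b=z_2$, gives a fixed point $y\in\langle z_1,z_2\rangle\subset\beta$. The choice of $q$ gives (3.2).

*From now on the base point is $y$.* Let $\alpha$ be the direction containing $c$. The points of $P\setminus\overline\alpha$, among them $q$, are free. By construction,
$$\Lambda(\alpha)\subset\langle c,y\rangle\subset\overline\beta,\qquad P\cap\overline\alpha\cap\overline\beta\subset\langle c,y\rangle,$$
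and $y\in\beta$ whenever $P$ meets $\langle c,y\rangle$.

Suppose that some $p\in P\cap\langle c,y\rangle$ satisfies $p\prec f(p)\in\alpha$. By (3.2), the orbit $v_1=f(p),v_2,\dots$ stays in $\beta$ up to and including its first point $v_{N+1}\notin\alpha$. If this exit is an upward jump, then $v_{N+1}$ is free with strict return $1$. Otherwise $H=\langle y,v_1,\dots,v_{N+1}\rangle$ is lateral. Lemma 4(d) and Theorem 1, applied to $(H,H\cap f^{-1}(H),f)$, then give $\operatorname{Per}(f)=\mathbb N$. So we may assume that
$$\text{no }p\in P\cap\langle c,y\rangle\text{ satisfies }p\prec f(p)\in\alpha.\tag{3.3}$$

Take a cycle $p_0,\dots,p_{t-1}$ from Proposition 2. If some $p_i$ is free, Proposition 1 applies.

Suppose next that some $v=p_i$ lies in $\Lambda(\alpha)$. Replace $v$ by $f^t(v)$ as long as $v\prec f^t(v)\in\Lambda(\alpha)$; the return $t$ remains strict. If at the end $v\not\prec f^t(v)$, use the second alternative of Proposition 1. If $v\prec f^t(v)$ and $f^t(v)$ is free, use the first. Otherwise $v\prec f^t(v)\in\alpha$. By (3.3), some $v'=f^s(v)$ with $0<s<t$ is free. Pulling $v$ back under $f^{t-s}$ to a point $\prec v'$ shows that $t$ is a strict return at $v'$, and Proposition 1 applies again.

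There remains the situation in which all $p_i$ lie in $\alpha$. Suppose that none lies in $\overline\beta$. Then $c\in\langle y,p_i\rangle$ and $p_i\notin\langle y,c\rangle$ for all $i$. So the $p_i$ remain incomparable with base point $c$, and properties (i) and (ii) of Proposition 2 give the hypotheses of Proposition 3.

Finally suppose that some $p_i$ lies in $\overline\beta$, and hence in $\langle c,y\rangle$. It is comparable with every $p\in P\cap\alpha$. Indeed, if one of the two points lies outside $\beta$, its hull with $y$ contains $\langle c,y\rangle$; if both lie in $\beta$, their hull avoids $c$ and $y$. Hence $t=1$ and $p_0\prec f(p_0)$. By (3.3), the point $f(p_0)$ lies outside $\alpha$. It is not in $\Lambda(\alpha)$ either, since $p_0\in\alpha$. So it is free with strict return $1$, and Proposition 1 completes the proof. ∎

## 4. Examples

We now realise all the sets in Theorem A and compare them with Baldwin's.

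### 4.1. Realisation

*Proof of sufficiency in Theorem A.* We may assume that $s\ge1$ and that every $\Gamma_a$ has vertex set $\{1,\dots,n\}$. Let $S$ be an $n$-od with edges of length $s+1$. Write $|x|$ for the distance to the centre and $\tau x$ for radial scaling. Let $g$ be a self-map of $\{|x|\le1\}$ with $\operatorname{Per}(g)=\mathcal B$.

For $1\le a\le s$, let $q_i^a$ be the point of the $i$-th edge with $|q_i^a|=a+1$. We call these points *special*. Choose piecewise linear, nowhere locally constant paths $\omega_i^a:[0,1]\to\{|x|\le a+1\}$. We require $\omega_i^a$ to visit $q_j^a$ exactly once if $i\to j$ in $\Gamma_a$, and never otherwise.

Let $\delta(x)$ be the distance from $|x|$ to $\{2,\dots,s+1\}$, and put $\psi(x)=\sin^2(1/\delta(x))$ for nonspecial $x$. Define a continuous map $\Phi:S\times[0,1]\to S$ by
$$
\Phi(x,u)=\begin{cases}g(x)&\text{if }|x|\le1,\\(3-2|x|)\,g(x/|x|)&\text{if }1\le|x|\le3/2,\\(1-2\delta(x))\,\omega_i^a(u)&\text{if }x\text{ is within }1/2\text{ of }q_i^a.\end{cases}
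$$
Let $X$ be the compact space of sequences $(x_0,u_0,x_1,u_1,\dots)$ such that $x_{l+1}=\Phi(x_l,u_l)$ for all $l$, and $u_l=\psi(x_l)$ whenever $x_l$ is not special. Let $f$ delete the first two coordinates.

*Periods.* The set $\{|x|\le1\}$ is invariant. Outside it $|x_{l+1}|\le|x_l|$, with equality only if $x_l$ is special. So a periodic sequence comes either from a periodic orbit of $g$ or from a periodic path in one of the $\Gamma_a$. In both cases the $x_l$ determine the $u_l$, and every such orbit or path occurs. Thus $\operatorname{Per}(f)$ is the required set.

*Subcontinua.* A *cylinder* is a subset of $X$ of one of two kinds. Either $x_0$ ranges over a nondegenerate subcontinuum of $S$, or $x_0,u_0,\dots,x_m$ are fixed, $x_m$ is special, and $u_m$ ranges over a nondegenerate closed interval. Each new coordinate ranges over a point or an interval, so the projections between the spaces of finite sequences are monotone surjections. Hence all cylinders, including $X$, are continua.

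We claim the following. Given $\xi\in X$, an arc $I$ containing its first coordinate $x_0$, an integer $m$ and $\varepsilon>0$, there is a nonempty open subinterval $W\subset I$ such that every sequence starting in $W$ is $\varepsilon$-close to $\xi$ up to the coordinate $x_m$.

We use induction on $m$. If $m=0$ or $|x_0|\le3/2$, continuity suffices. If $|x_0|>3/2$ and $x_0$ is not special, the map $x\mapsto\Phi(x,\psi(x))$ sends each small subarc of $I$ containing $x_0$ onto a nondegenerate continuum containing $x_1$. Apply the inductive hypothesis there and take a preimage. If $x_0=q_i^a$, the same argument for $\omega_i^a$ gives an open set of suitable values $u$ in any nondegenerate interval containing $u_0$. The function $\psi$ takes these values at points of $I$ arbitrarily close to $x_0$. This proves the claim.

Let $C$ be a nondegenerate subcontinuum of $X$. Its first nonconstant coordinate determines a cylinder containing $C$. By the claim, and its version for $u$ just obtained, $C$ is dense in that cylinder. So every nondegenerate subcontinuum is a cylinder, and $X$ is hereditarily decomposable.

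*Maps to $S_n$.* Let $X_i$ be the part of $X$ over the $i$-th edge. Two cylinders that meet are nested or have the same fixed coordinates. Thus $X_i$ is hereditarily unicoherent. Also, of any three of its subcontinua with a common point, one lies in the union of the other two, so $X_i$ contains no triod. Bing [5] proved that a hereditarily decomposable, hereditarily unicoherent continuum containing no triod is chainable.

Take a map $\varphi:X_i\to\mathbb R$ with small fibres. The part of $X_i$ over $|x_0|\le1$ is an arc, which we identify with $[0,1]$. We may assume that $\varphi([0,1/3])$ lies to the left of the image of the part over $|x_0|\ge2/3$. The minimum of $\varphi$ over $|x_0|\ge1/3$ is then attained at some $\rho\in[1/3,2/3)$. Redefine $\varphi$ on $[0,\rho]$ to be strictly increasing, keeping its value at $\rho$. The fibres remain small, and the minimum is now attained only over the centre. These $n$ maps glue to a map from $X$ onto $S_n$ with small fibres. ∎

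### 4.2. The new sets of periods

*Proof of Corollary B.* Let $n\ge3$, and let $\Gamma$ be the cycle $1\to2\to\dots\to n\to1$ with the extra arrow $n-1\to1$. Then $\operatorname{Per}(\Gamma)\cap[1,2n]=\{n-1,n,2n-1\}$. Suppose that
$$2n-1\in\mathcal B_t(k)\subset\{1\}\cup\operatorname{Per}(\Gamma)$$
with $2\le t\le n$. Since $t\in\mathcal B_t(k)$, we have $t\in\{n-1,n\}$. So $t\nmid2n-1$, which forces $t\nmid k$ and $2t\in\mathcal B_t(k)$. This is a contradiction. Hence $\{1\}\cup\operatorname{Per}(\Gamma)$ is not the set of periods of a map of $S_n$.

Now let $n=3$. For a strongly connected graph $\Gamma$ with at most three vertices and at least one arrow, the set $\{1\}\cup\operatorname{Per}(\Gamma)$ is as follows.

| Graph | $\{1\}\cup\operatorname{Per}(\Gamma)$ |
|---|---|
| a single cycle | $\{1\}$, $\{1,2\}$ or $\{1,3\}$ |
| a loop and at least two vertices | $\mathbb N$ or $\mathbb N\setminus\{2\}$ |
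| just two $2$-cycles with a common vertex | $\{1\}\cup2\mathbb N$ |
| a $3$-cycle and one more arrow, no loop | $\mathbb N\setminus\{4,6\}$ |
| a $3$-cycle and at least two more arrows, no loop | $\mathbb N$ |

All entries except $\mathbb N\setminus\{4,6\}$ occur on $S_3$. In particular, $\mathbb N\setminus\{2\}=\mathcal B_3(4)\cup\mathcal B_3(5)$ and $\{1\}\cup2\mathbb N=\mathcal B_2(6)$. So a new set must contain $\mathbb N\setminus\{4,6\}$. Among such sets, $\mathbb N$ and $\mathbb N\setminus\{4\}=\mathcal B_3(2)$ occur on $S_3$.

The sets $\mathbb N\setminus\{4,6\}$ and $\mathbb N\setminus\{6\}=(\mathbb N\setminus\{4,6\})\cup\mathcal B_2(4)$ are realised by Theorem A. They do not occur on $S_3$, because for $t\le3$ every $\mathcal B_t(k)$ containing $5$ also contains $6$. ∎
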